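\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bigoh}{\ensuremath{\mathcal{O}}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}

\title{A Simple Upward Planarity Test\\ for Partial $2$-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the upward planarity of an $n$-vertex directed partial $2$-tree can be decided in $\bigoh(n^2)$ time, a theorem of Chaplick, Di Giacomo, Frati, Ganian, Raftopoulou, and Simonov. With fast convolution, the same algorithm runs in $\bigoh(n\log^2 n)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{upward planar drawing} of a digraph is a crossing-free drawing in which every edge rises strictly from its tail to its head. A digraph that has such a drawing is \emph{upward planar}.

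Deciding upward planarity is NP-complete~\cite{GT01}. It takes polynomial time if the embedding is fixed~\cite{BDLM94}, if there is a single source~\cite{BDMT98,HL96}, or if the digraph is outerplanar~\cite{Pap94}. For directed partial $2$-trees, Didimo, Giordano, and Liotta~\cite{DGL09} obtained an $\bigoh(n^4)$ bound, which Chaplick et al.~\cite{CDF22b} lowered to $\bigoh(n^2)$ by building on their earlier framework~\cite{CDF22a}. We know of no other proof of the quadratic bound. Frati~\cite{Fra24} achieved $\bigoh(n\log^2 n)$ time for biconnected outerplanar digraphs in which a given edge of the outer cycle has to lie on the outer face.

In this paper, we give a simpler proof of the theorem of~\cite{CDF22b}. From~\cite{CDF22a,CDF22b,DGL09} we keep the plan of computing, along an SPQ-tree, the possible ``shapes'' of each component. The proof relies only on the classical characterization of upward planar embeddings and on standard properties of SPQ-trees, both of which are also assumed in~\cite{CDF22b}. The simplification has three ingredients.

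First, the outer face is chosen inside the dynamic program. We subtract $4$ from the angle count at one marked place on the outer face. All faces then obey the same equation, and a component needs only one bit to record whether it contains the mark. Hence a single bottom-up traversal suffices. In contrast, the algorithm of~\cite{CDF22b} roots the tree at every edge, following a strategy of~\cite{DLOP20}. To stay quadratic, it needs auxiliary labels that are shared among the traversals, and two procedures each for S-nodes and for P-nodes.

Second, we split every angle between its two edges, so that all angles are decided at the leaves of the tree. Parallel components then fit together exactly when they trace a monotone walk in a $3\times3\times2$ grid. The idea that a P-node involves only a bounded number of patterns is from~\cite{CDF22a,CDF22b}. Here it needs no classification of shapes, since such a walk moves at most five times.

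Third, cut vertices are handled by greedily deleting leaf blocks. Reductions to blocks appear in~\cite{HL07} and~\cite{CDF22a,CDF22b}, and the one in~\cite{CDF22b} also deletes leaf blocks. Our rule looks at one block at a time and does not guess a root of the block-cut tree.

As a by-product, a more careful implementation takes $\bigoh(n\log^2 n)$ time. Thus the quadratic bound is not tight, which answers a question of~\cite{CDF22b}.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} recalls the two tools we use. Section~\ref{sec:bico} treats biconnected digraphs, and Section~\ref{sec:single} completes the proof of the quadratic bound. Section~\ref{sec:fast}, which that proof does not need, describes the faster implementation. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Undirected notions applied to a digraph refer to its underlying graph. A digraph with a directed cycle is not upward planar, and connected components can be tested separately. We therefore assume that digraphs are acyclic, connected, and simple, with at least one edge. A single edge counts as biconnected. A \emph{block} is a maximal biconnected subgraph, and a \emph{leaf block} is a block with exactly one cut vertex.

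A \emph{planar embedding} consists of a planar \emph{rotation system}, that is, the clockwise orders of the edges around the vertices in some planar drawing, and of a choice of one of its faces as the outer face. Two consecutive edges around a vertex $v$ delimit an \emph{angle} at $v$; a vertex of degree one has a single angle. An angle at $v$ is \emph{flat} if one of its edges enters $v$ and the other leaves $v$.

In an upward planar drawing, a short horizontal segment centered at $v$ meets the drawing only in $v$. Its two halves separate the edges leaving $v$ from those entering $v$. The \emph{size} of an angle at $v$ is the number of these halves that it contains. Angles of size $0$, $1$, and $2$ are usually called small, flat, and large, and are labeled $-1$, $0$, and $1$. In terms of sizes, the classical characterization reads as follows; see also~\cite{DFR26} for its formulation by sums.

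\begin{theorem}[\cite{BDLM94,DGL09}]\label{th:angles}
Let $G$ be a connected acyclic digraph with a planar embedding, and let $\sigma$ map its angles to $\{0,1,2\}$. There is an upward planar drawing of $G$ with this embedding and with angle sizes $\sigma$ if and only if:
\begin{description}
\item[(A1)] $\sigma(\alpha)$ is odd exactly when $\alpha$ is flat;
\item[(A2)] the sum of $\sigma(\alpha)$ over the angles at any vertex is $2$; and
\item[(A3)] the sum of $\sigma(\alpha)-1$ over the angles of a face is $2$ for the outer face and $-2$ for every other face.
\end{description}
\end{theorem}

A \emph{partial $2$-tree} is a graph with no $K_4$ minor; on $n$ vertices it has fewer than $2n$ edges. A biconnected partial $2$-tree $G$ has an \emph{SPQ-tree}, computable in linear time~\cite{DT96,GM00}. This is a rooted tree in which each node $\mu$ has a \emph{pertinent graph} $G_\mu\subseteq G$ and an ordered pair $(u,v)$ of \emph{poles}. There are three kinds of nodes.
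\begin{itemize}
\item A \emph{Q-node} is a leaf, and $G_\mu$ is an edge between $u$ and $v$.
\item An \emph{S-node} has two children, with poles $(u,w)$ and $(w,v)$. Their pertinent graphs share only $w$ and have union $G_\mu$.
\item A \emph{P-node} has at least two children, none of them a P-node, all with poles $(u,v)$. Their pertinent graphs share only $u$ and $v$ and have union $G_\mu$.
\end{itemize}
The root has pertinent graph $G$, and its poles are the ends of an arbitrary edge. We treat this edge as an ordinary leaf, so the root is a P-node unless $G$ is a single edge.

A \emph{layout} of $\mu$ is obtained by ordering the children of each P-node in the subtree of $\mu$. We picture it, ignoring edge directions, with $u$ at the bottom and $v$ at the top, with series components stacked and parallel components placed from left to right. Every planar rotation system of $G$ arises from a layout of the root~\cite{DT96}. We stress that the unbounded face of a layout need not be the outer face of the upward drawing we are looking for.

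\section{Biconnected Graphs}\label{sec:bico}

Let $G$ be a biconnected directed partial $2$-tree with $m$ edges. In view of Section~\ref{sec:single}, we allow a constraint on the outer face. A \emph{request} $(R,t)$ consists of a set $R$ of pairs $(e,v)$, where $v$ is an end of the edge $e$, and a number $t\in\{0,1\}$. An upward planar drawing \emph{meets} the request if, for some $(e,v)\in R$, the outer face has an angle at $v$ that is delimited by $e$ and has size at least $t$. To \emph{answer} the request is to decide whether such a drawing exists. If $R$ contains all pairs and $t=0$, this is just upward planarity. We fix a request for the rest of the section.

Every edge has two \emph{sides}. A \emph{flag} is a side of an edge together with an end of that edge. Thus each side has two flags, and so does each angle. A \emph{weighting} gives every flag a weight in $\{0,1,2\}$ and \emph{marks} some flags. A flag of $e$ at $v$ may be marked only if $(e,v)\in R$ and its weight is at least $t$. We define two quantities.
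\begin{itemize}
\item The \emph{color} of a flag of $e$ at $v$ with weight $\omega$ is $\omega \bmod 2$ if $e$ leaves $v$, and $(\omega+1) \bmod 2$ if $e$ enters $v$.
\item The \emph{charge} of a side is $\omega+\omega'-1-4c$, where $\omega$ and $\omega'$ are the weights of its flags and $c$ is the number of them that are marked.
\end{itemize}
A weighting is \emph{valid} for a planar rotation system if it has exactly one mark and:
\begin{description}
\item[(W1)] the two flags of each angle have the same color;
\item[(W2)] the weights at each vertex sum to $2$; and
\item[(W3)] the charges of the sides of each face sum to $-2$.
\end{description}
These conditions do not mention an outer face.

\begin{lemma}\label{le:weighting}
$G$ has an upward planar drawing that meets the request if and only if some planar rotation system of $G$ has a valid weighting.
\end{lemma}

\begin{proof}
Consider a weighting with exactly one mark. Let $\sigma(\alpha)$ be the total weight of the two flags of $\alpha$, and declare the face containing the mark to be outer. Then (W1) is equivalent to (A1), and (W2) to (A2). A face has as many sides as angles, so its total charge is the sum of $\sigma(\alpha)-1$ over its angles, minus $4$ if it is the outer face. Hence (W3) is equivalent to (A3).

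By Theorem~\ref{th:angles}, a valid weighting thus yields a drawing, and the angle containing the mark shows that the request is met. Conversely, let a drawing meet the request through a pair $(e,v)$ and an angle $\alpha$. Give the whole size of each angle to one of its two flags, and weight $0$ to the other. For $\alpha$, give the size to a flag of $e$ and mark that flag. The resulting weighting is valid. \qed
\end{proof}

Fix an SPQ-tree of $G$, and let $\mu$ be a node with poles $(u,v)$ whose pertinent graph has $n_\mu$ vertices and $m_\mu$ edges. In a layout of $\mu$, the sides on the unbounded face form a \emph{left boundary} and a \emph{right boundary}, each running from $u$ to $v$. They meet in one angle at $u$ and one at $v$; we call these two angles \emph{open}. The \emph{load} of a weighting of $G_\mu$ is $x=(a,b,c)$, where $a$ and $b$ are the total weights at $u$ and $v$, and $c$ is the number of marks.

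A \emph{partial solution} for $\mu$ is a layout together with a weighting such that (W1) holds at all non-open angles, (W2) holds at all vertices other than the poles, (W3) holds for all bounded faces, and the load lies in the grid
\[
X=\{0,1,2\}\times\{0,1,2\}\times\{0,1\}.
\]
Let $\varepsilon$ and $\delta$ be the colors of the flags of the left boundary at $u$ and at $v$, and let $\ell$ be the total charge of that boundary. Define $\varepsilon'$, $\delta'$, and $r$ in the same way for the right boundary. The \emph{left profile} and the \emph{right profile} are the elements
\[
p=(\varepsilon,\delta,\ell)\qquad\text{and}\qquad q=(\varepsilon',\delta',-2-r)
\]
of the group $\Z_2\times\Z_2\times\Z$. The point of this definition is the following. If a right boundary and a left boundary together enclose a face, then (W3) for that face and (W1) for its two angles at the poles say exactly that the two profiles are equal.

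The load determines how the profile changes from left to right. Let $\Delta\colon\Z^3\to\Z_2\times\Z_2\times\Z$ be the additive map
\[
\Delta(a,b,c)=(a\bmod 2,\; b\bmod 2,\; 4c-a-b).
\]
The next lemma is our counterpart of the relations among the entries of a shape description in~\cite{CDF22a}.

\begin{lemma}\label{le:profile}
Every partial solution satisfies $q=p+\Delta(x)$.
\end{lemma}

\begin{proof}
Add the colors of all flags at $u$, modulo $2$. Grouping the flags by edges gives $a$. Grouping them by angles gives $\varepsilon+\varepsilon'$, by (W1). Hence $\varepsilon'\equiv\varepsilon+a$, and likewise $\delta'\equiv\delta+b$. Next, add the charges of all sides. There are $m_\mu-n_\mu+1$ bounded faces, so (W3) and (W2) give
\[
\ell+r-2(m_\mu-n_\mu+1)=a+b+2(n_\mu-2)-2m_\mu-4c .
\]
This simplifies to $-2-r=\ell+4c-a-b$. \qed
\end{proof}

We call $(p,x)$ the \emph{shape} of the partial solution. The \emph{feasible set} $\F_\mu$ consists of the shapes of all partial solutions for $\mu$. Each side has charge between $-5$ and $3$, so $|\ell|\le 5m_\mu$. The other entries of a shape take $\bigoh(1)$ values. We can therefore store $\F_\mu$ as a Boolean array of length $\bigoh(m_\mu)$.

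We compute the feasible sets bottom-up. A partial solution for a node restricts to partial solutions for its children. Conversely, partial solutions for the children combine into one for the node if and only if the total load is in $X$ and (W1)--(W3) hold at the new non-open angles, non-pole vertices, and bounded faces.

\medskip
\noindent{\bf Q-nodes.} We try all weightings of the four flags and keep those with load in $X$. This takes $\bigoh(1)$ time.

\medskip
\noindent{\bf S-nodes.} Here the charges of the two left boundaries add up.

\begin{lemma}\label{le:S}
Let $\mu$ be an S-node with children $\nu_1$ and $\nu_2$. Then $\F_\mu$ consists of the shapes
\[
\big((\varepsilon_1,\delta_2,\ell_1+\ell_2),\,(a_1,b_2,c_1+c_2)\big)
\]
such that $((\varepsilon_i,\delta_i,\ell_i),(a_i,b_i,c_i))\in\F_{\nu_i}$ for $i=1,2$, and $b_1+a_2=2$, $\delta_1=\varepsilon_2$, $c_1+c_2\le1$. In particular, $\F_\mu$ can be computed from $\F_{\nu_1}$ and $\F_{\nu_2}$ in $\bigoh(m_{\nu_1}m_{\nu_2})$ time.
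\end{lemma}

\begin{proof}
No bounded face is created, and the load is in $X$ exactly when $c_1+c_2\le1$. At the shared vertex $w$, condition (W2) reads $b_1+a_2=2$. There are two new angles, both at $w$. Condition (W1) reads $\delta_1=\varepsilon_2$ for the left one. By Lemma~\ref{le:profile}, it reads $\delta_1+b_1\equiv\varepsilon_2+a_2 \pmod 2$ for the right one, which follows from the previous two equations. \qed
\end{proof}

\medskip
\noindent{\bf P-nodes.} Here we also have to choose the order of the children. We compare elements of $X$ coordinatewise.

\begin{lemma}\label{le:P}
Let $\mu$ be a P-node with $k$ children. Given their feasible sets, one can decide in $\bigoh(k)$ time whether a given pair $(p,x)$ with $x\in X$ is in $\F_\mu$. In particular, $\F_\mu$ can be computed in $\bigoh(km)$ time.
\end{lemma}

\begin{proof}
Place partial solutions for the children side by side. The conditions for the new faces and angles say that the right profile of each child equals the left profile of the next. Let $y_i$ be the total load of the first $i$ children. By Lemma~\ref{le:profile}, we have $(p,x)\in\F_\mu$ if and only if there are an order $\nu_1,\dots,\nu_k$ of the children and a walk $0=y_0\le y_1\le\dots\le y_k=x$ in $X$ such that
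\begin{equation}\label{eq:walk}
\big(p+\Delta(y_{i-1}),\;y_i-y_{i-1}\big)\in\F_{\nu_i}\qquad\text{for } i=1,\dots,k.
\end{equation}

The distinct points of such a walk form a chain $0=z_0<\dots<z_j=x$ with $0\le j\le5$. We try each of the $\bigoh(1)$ chains. Say that a child $\nu$ \emph{can make step} $h\in\{1,\dots,j\}$ if $(p+\Delta(z_{h-1}),z_h-z_{h-1})\in\F_\nu$, and that it \emph{can wait} if $(p+\Delta(z_h),0)\in\F_\nu$ for some $h\in\{0,\dots,j\}$. Then~\eqref{eq:walk} has a solution along this chain if and only if the $j$ steps can be assigned to distinct children that can make them, so that all other children can wait. Indeed, given such an assignment, we list the former children in the order of their steps, and insert each of the latter where the walk is at a point at which it can wait.

To find an assignment, scan the children in any order and maintain the family of all sets $J\subseteq\{1,\dots,j\}$ of steps that can be assigned in this way to the children seen so far. Initially the family is $\{\emptyset\}$. For the next child, each set $J$ is replaced by the sets $J\cup\{h\}$ for all steps $h\notin J$ that the child can make, and by $J$ itself if the child can wait. We accept if the final family contains $\{1,\dots,j\}$. The family never has more than $32$ members, so the scan takes $\bigoh(k)$ time. \qed
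\end{proof}

\medskip
\noindent{\bf Root.} The last face closes up automatically, which gives the result of this section.

\begin{lemma}\label{le:bico}
A request for a biconnected directed partial $2$-tree with $m$ edges can be answered in $\bigoh(m^2)$ time.
\end{lemma}

\begin{proof}
A layout of the root with a valid weighting is a partial solution with load $(2,2,1)$. Conversely, a partial solution with this load has one mark and satisfies (W2) at the poles. Since $\Delta(2,2,1)=0$, Lemma~\ref{le:profile} gives $q=p$, which is (W1) for the open angles and (W3) for the unbounded face. By Lemma~\ref{le:weighting}, the answer is therefore positive if and only if the feasible set of the root contains a shape with load $(2,2,1)$.

The tree has $\bigoh(m)$ nodes, so the Q- and P-nodes take $\bigoh(m^2)$ time in total. For an S-node, $m_{\nu_1}m_{\nu_2}$ is the number of pairs of leaves whose lowest common ancestor is that node. These products sum to at most $\binom m2$. \qed
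\end{proof}

\section{Single-Connected Graphs}\label{sec:single}

We now allow cut vertices. The following reduction is not specific to partial $2$-trees.

\begin{lemma}\label{le:reduction}
The upward planarity of an $n$-vertex planar digraph can be decided by answering at most four requests per block and spending $\bigoh(n^2)$ further time.
\end{lemma}

The blocks of a partial $2$-tree are partial $2$-trees, and they partition its $\bigoh(n)$ edges. Hence Lemmas~\ref{le:bico} and~\ref{le:reduction} give the main theorem, first proved in~\cite{CDF22b}.

\begin{theorem}\label{th:main}
The upward planarity of an $n$-vertex directed partial $2$-tree can be decided in $\bigoh(n^2)$ time.
\end{theorem}

To prove Lemma~\ref{le:reduction}, consider a leaf block $B$ of a digraph $G$, with cut vertex $v$. Let $G'$ be obtained from $G$ by deleting the vertices of $B$ other than $v$. We call $B$ \emph{removable} if it has an upward planar drawing whose outer face has an angle $\alpha$ at $v$ satisfying one of the following:
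\begin{description}
\item[(R1)] $\alpha$ has positive size;
\item[(R2)] $\alpha$ is delimited by an edge leaving $v$, and no edge of $G'$ enters $v$;
\item[(R3)] $\alpha$ is delimited by an edge entering $v$, and no edge of $G'$ leaves $v$.
\end{description}

\begin{lemma}\label{le:leaf}
Let $G$ have at least two blocks.
\begin{enumerate}
\item If $G$ is upward planar, then some leaf block is removable.
\item If a leaf block $B$ is removable, then $G$ is upward planar if and only if $G'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, fix an upward planar drawing of $G$. The \emph{region} of a block is the complement of the outer face of its own drawing. Choose a leaf block $B$ whose region is inclusion-minimal among the leaf blocks, and let $v$ be its cut vertex. Each component of $G'-v$ lies in a single face of $B$ and, together with $v$, contains a leaf block of $G$. If that face were bounded, this leaf block would have a strictly smaller region than $B$. So all edges of $G'$ lie in the outer face of $B$. As $B$ is biconnected, this face has just one angle $\alpha$ at $v$, and $\alpha$ contains all edges of $G'$ at $v$. If $\alpha$ has positive size, then (R1) holds. Otherwise $\alpha$ contains no horizontal direction. The edges that delimit it or lie in it then all leave $v$ or all enter $v$, so (R2) or (R3) holds.

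For the second claim, a drawing of $G$ restricts to one of $G'$. Conversely, take an upward planar drawing of $G'$. Let $\beta$ be an angle of maximum size $b\ge1$ at $v$, and let $f$ be its face. Take a drawing of $B$ and an angle $\alpha$, of size $a$, that show $B$ to be removable. If $a=0$, then by (R2) or (R3) no angle of $G'$ at $v$ is flat, so $b=2$. Thus $a+b\ge2$ in all cases.

Insert the embedding of $B$ into $\beta$, merging the outer face of $B$ with $f$. This gives a planar embedding of $G$, whose outer face is inherited from $G'$. The angles $\alpha$ and $\beta$ are replaced by two new angles, each delimited by an edge of $\alpha$ and an edge of $\beta$. By (A1), the number of flat new angles has the parity of $a+b$. We give the new angles sizes that satisfy (A1) and sum to $a+b-2$.
\begin{itemize}
\item If $a+b=2$, we may assume that neither is flat. For $a=0$ this follows from (R2) or (R3), and for $a=b=1$ it holds after mirroring $B$ if necessary. Both get size $0$.
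\item If $a+b=3$, the flat one gets size $1$ and the other gets size $0$.
\item If $a+b=4$, they get sizes $1,1$ if both are flat, and $2,0$ if neither is.
\end{itemize}
All other angles keep their sizes. The sizes at $v$ sum to $(2-a)+(2-b)+(a+b-2)=2$, so (A2) holds. The sum in (A3) for $f$ gains $2$ from the outer face of $B$ and loses $2$ through the replacement of $\alpha$ and $\beta$. No other face changes. By Theorem~\ref{th:angles}, $G$ is upward planar. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{le:reduction}]
While the current digraph has at least two blocks, we delete a removable leaf block, keeping its cut vertex, and reject if there is none. When one block remains, we test its upward planarity with one request. This is correct by Lemma~\ref{le:leaf}.

When a block $B$ first becomes a leaf block, with cut vertex $v$, we answer three requests for it. They consist of the pairs $(e,v)$ for all edges $e$ of $B$ at $v$, with $t=1$; for those leaving $v$, with $t=0$; and for those entering $v$, with $t=0$. The vertex $v$ remains the cut vertex of $B$ until $B$ is deleted or is the only block. During this time, the three stored answers and the in- and outdegrees of $v$, in $B$ and in the current digraph, determine whether $B$ is removable. So each of the fewer than $n$ rounds takes $\bigoh(n)$ time apart from the requests. \qed
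\end{proof}

\section{A Faster Implementation}\label{sec:fast}

The proof of Theorem~\ref{th:main} is complete. We now speed up the algorithm, using one more standard fact. On a RAM with words of logarithmic length, the sumset $\{i+j : i\in I,\ j\in J\}$ of two sets $I,J\subseteq\{-N,\dots,N\}$ can be computed in $\bigoh(N\log N)$ time by the fast Fourier transform~\cite[Chapter~30]{CLRS09}. We evaluate iterated sumsets along a balanced tree, a technique known from \textsc{Subset Sum} algorithms~\cite{KX19}. Frati~\cite{Fra24} applied such algorithms to the outerplanar case.

\begin{theorem}\label{th:fast}
The upward planarity of an $n$-vertex directed partial $2$-tree can be decided in $\bigoh(n\log^2 n)$ time.
\end{theorem}

\begin{proof}
We first answer a request for a block with $m\ge2$ edges in $\bigoh(m\log^2m)$ time. Each maximal connected set of S-nodes describes the series composition of a sequence of components. We rebuild it as a binary tree of depth $\bigoh(\log m)$. Then we define
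\[
N(\mu)=
\begin{cases}
5 & \text{for a Q-node,}\\
N(\nu_1)+N(\nu_2) & \text{for an S-node with children }\nu_1,\nu_2,\\
4+\min_i N(\nu_i) & \text{for a P-node with children }\nu_1,\dots,\nu_k.
\end{cases}
\]
Every shape in $\F_\mu$ has $|\ell|\le N(\mu)$. This follows by induction from Lemma~\ref{le:S} and~\eqref{eq:walk}, because the last entry of $\Delta(y)$ lies in $[-4,4]$ for $y\in X$. So an array of length $\bigoh(N(\mu))$ suffices for $\F_\mu$.

Let $s(\mu)$ be the sum of $N$ over the children of $\mu$. The sum of $s(\mu)-N(\mu)$ over all non-leaf nodes telescopes to at most $5m$. An S-node contributes $0$, and a P-node contributes at least $s(\mu)/2-4$. As there are fewer than $m$ P-nodes,
\begin{equation}\label{eq:sum}
\sum_{\text{P-nodes }\mu}s(\mu)\le 18m .
\end{equation}
By Lemma~\ref{le:P}, a P-node with $k$ children takes $\bigoh(kN(\mu))$ time. Since $kN(\mu)\le 4k+s(\mu)\le2s(\mu)$, all P-nodes together take $\bigoh(m)$ time.

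By Lemma~\ref{le:S}, an S-node $\mu$ requires one sumset for each of the $\bigoh(1)$ choices of colors and loads, and so takes $\bigoh(N(\mu)\log N(\mu))$ time. In a rebuilt tree with top node $\tau$, the values of $N$ on each level sum to at most $N(\tau)$. The top nodes are children of P-nodes, so their values sum to at most $18m$ by~\eqref{eq:sum}. Hence all S-nodes together take $\bigoh(m\log^2m)$ time.

It remains to reduce the further time in Lemma~\ref{le:reduction} to $\bigoh(n)$. The leaves of the block-cut tree and the current degrees can be maintained with counters. A removable block stays removable until it is deleted or is the only block, so it suffices to put each block in a queue once it is removable. Condition (R1) is checked when a block $B$ becomes a leaf. If the request for (R2) has a positive answer, then (R2) holds as soon as the current indegree of $v$ equals its indegree in $B$. If this is not yet so, we store $B$ at $v$ in a list indexed by the latter number. We delete edges one at a time, and move this list to the queue when the indegree of $v$ drops to its index. Condition (R3) is symmetric. Each block is handled $\bigoh(1)$ times, and queue entries of deleted blocks are skipped. \qed
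\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Letting the dynamic program choose the outer face gives both a short proof of the quadratic bound and a near-linear algorithm. We have not tried to optimize the constant factors. Whether linear time is possible remains open. By Frati's reduction~\cite{Fra24}, it would allow \textsc{Partition} to be solved in time linear in the sum of the input numbers. One may also ask whether a marked outer face simplifies rectilinear planarity testing of partial $2$-trees~\cite{DKLO23}, or the test for partitioned upward book embeddings in~\cite{DFR26}. Both currently consider many roots of the decomposition tree.

\end{document}
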